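\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the smooth classification\\ of focus-focus singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov and Izosimov classified focus-focus singularities with $n$ pinch points, up to fiberwise diffeomorphisms, by $n-1$ germs of planar diffeomorphisms taken modulo germs divisible by $z$ or $\bar z$. We give a simpler proof of their theorem. The divisibility condition is obtained by differentiating one identity, and the fiberwise diffeomorphism is produced from a map between the singular fibers by a nearest-point rule. As an application, we show that a generic singularity is determined by the $(2n-3)$-jets of these germs.
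\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short and complete proof of the smooth classification of focus-focus singularities, a result of A.\,Bolsinov and A.\,Izosimov \cite{BI}.

Let $\F\colon M^4\to\R^2$ be a proper moment map of an integrable system with two degrees of freedom. Its regular fibers are unions of tori, while a focus-focus fiber is a torus pinched at $n\ge1$ points. V.\,Matveev \cite{Matveev} and N.T.\,Zung \cite{Zung} proved that $n$ is the only topological invariant of the fibration near such a fiber. The symplectic invariants were found by S.\,V\~u Ng\d{o}c \cite{San} for $n=1$, and by \'A.\,Pelayo and X.\,Tang \cite{PT} in general. The existence of smooth invariants was observed in \cite[Section 9.8.2]{BF}, see also \cite{Iz}, and their full description was obtained in \cite{BI}.

That description is as follows. Near the $i$-th pinch point one has $\phi_i\circ\F=uv$ for suitable smooth complex-valued coordinates $u,v$ on $M^4$ and $\phi_i$ on the base. The \emph{gluing maps} $\phi_{1,i}:=\phi_1\circ\phi_i^{-1}$ belong to the group $G$ of germs of smooth diffeomorphisms $(\C,0)\to(\C,0)$. Let $H\subset G$ consist of the germs divisible by $z$ or by $\bar z$.

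\begin{lettered}[\cite{BI}; = Theorem \ref{thm:liftable} + Theorem \ref{thm:main}]\label{thmA}
Taking gluing maps is a bijection from the set of fiberwise diffeomorphism classes of $n$-pinched smooth focus-focus singularities onto the set of orbits of the action
\begin{equation}\label{action}
\phi_{1,i}\mapsto\psi_1\circ\phi_{1,i}\circ\psi_i^{-1},\qquad i=2,\dots,n,
\end{equation}
of $H^n$ on $G^{n-1}$. This remains true when germs are replaced by their Taylor series.
\end{lettered}

Two steps of the proof in \cite{BI} carry its weight, and we replace both. The first is to show that a germ which lifts through the map $uv$ belongs to $H$. In \cite{BI} this comes from factoring formal series in four variables, with two successive comparisons of lowest-order terms. Here it is read off from the chain rule, see formula \eqref{chain}.

The second step is to construct a fiberwise diffeomorphism when the gluing maps agree. In \cite{BI} a neighborhood of the fiber is cut into $n$ model pieces and $n$ trivial bundles of cylinders, and the maps of the model pieces are continued across the cylinders by Moser's path method. This has to be done with prescribed infinite jets along the boundary circles, and smoothly in the two parameters of the base. We use instead the following observation: \emph{in a metric which is Euclidean in the coordinates $u,v$, a point close to the singular fiber is determined by its image under $\F$ together with its nearest points on that fiber.} A suitable map between the singular fibers therefore extends to their neighborhoods by a single rule, formula \eqref{rule}. No cutting, boundary jets or isotopies are needed. What remains is to find a diffeomorphism of one sphere with given germs at two points.

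The formulation in terms of gluing maps, the explicit lifts of elements of $H$, and the formal steps in the proof of Theorem \ref{thm:main} follow \cite{BI}, but no result of that paper is assumed. Lemma \ref{lem:sphere} is a special case of the disc theorem of R.\,Palais \cite{Palais} and J.\,Cerf \cite{Cerf}; we include a proof. The model in Lemma \ref{lem:model} is the classical plumbing construction behind the Tate curve \cite{DR}, and it makes explicit the gluing described in \cite{BI}. Retractions onto a fiber with normal crossings are also classical, see \cite{Clemens}.

We end with an application, which is not used in the proof of Theorem \ref{thmA}.

\begin{lettered}[= Theorem \ref{thm:finite}]
For $n\ge2$, a generic $n$-pinched focus-focus singularity is determined up to fiberwise diffeomorphism by the $(2n-3)$-jets of its gluing maps.
\end{lettered}

For $n=2$ this gives \cite[Theorem C]{BI}. For general $n$, determinacy by jets of some finite order is conjectured in that paper.

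\section{Definitions and standard facts}

All maps are of class $C^\infty$. In particular, complex coordinates are smooth charts with values in $\C$ or $\C^2$, and no complex structure on the manifolds is given. We work in the smooth setting of \cite{BI}.

\begin{definition}
Let $\F\colon M^4\to N^2$ be a smooth map. A point $P\in M$ is a \emph{focus-focus point} if there are complex coordinates $(u,v)$ centered at $P$ and a complex coordinate $\phi$ centered at $\F(P)$ such that $\phi\circ\F=uv$. We then call $\phi$ a \emph{normal chart} for $P$, and $(u,v)$ \emph{normal coordinates over $\phi$}.
\end{definition}

An \emph{$n$-pinched focus-focus singularity} is a germ $\F\colon(M,L)\to(N,Q)$ along a fiber $L=\F^{-1}(Q)$ subject to three assumptions. Indices are taken modulo $n$.

\begin{assumption}
The fiber $L$ is compact, and the singular points of $\F$ on it are focus-focus points $P_1,\dots,P_n$.
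\end{assumption}

\begin{assumption}
The fiber is a torus pinched at these points: $L\setminus\{P_1,\dots,P_n\}$ is a disjoint union of open cylinders $C_1,\dots,C_n$, where $C_i$ runs from $P_i$ to $P_{i+1}$.
\end{assumption}

\begin{assumption}\label{ass:or}
The manifold $M$ is oriented, and normal coordinates at each $P_i$ are positive with respect to the standard orientation of $\C^2$.
\end{assumption}

\begin{remark}
These are Assumptions 1--4 of \cite{BI}, where the orientation of $\C^2$ is written as $\mathrm{Re}(du\wedge dv)\wedge\mathrm{Re}(du\wedge dv)$. Focus-focus fibers of integrable Hamiltonian systems satisfy them, by Eliasson's normal form \cite{VW} and by \cite{Matveev,Zung}.
\end{remark}

\begin{definition}
Singularities $\F$ and $\tilde\F$ are \emph{(fiberwise) diffeomorphic} if there are germs of diffeomorphisms $\Psi\colon(M,L)\to(\tilde M,\tilde L)$ and $\psi\colon(N,Q)\to(\tilde N,\tilde Q)$ with $\tilde\F\circ\Psi=\psi\circ\F$. As in \cite{BI}, the labels are to be preserved: $\Psi(P_i)=\tilde P_i$.
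\end{definition}

Apart from calculus, we use three textbook facts.
\begin{enumerate}
\item \emph{Borel's lemma} \cite[Theorem 1.2.6]{Hormander}. Every formal power series is the Taylor series of a smooth function.
\item \emph{Tubular neighborhoods} \cite[Chapters 5 and 6]{Lee}. Near any point of an embedded submanifold of a Riemannian manifold, the nearest-point projection onto the submanifold is single-valued and smooth.
\item \emph{Classification of surfaces} \cite[Chapter 9]{Hirsch}. A smooth surface homeomorphic to the sphere is diffeomorphic to it.
\end{enumerate}

\section{Smooth classification of focus-focus singularities}

\subsection{Description of liftable germs}

In this section we determine the freedom in the choice of a normal chart.

\begin{definition}
A germ $\psi\in G$ is \emph{liftable} if $\psi(uv)=f(u,v)\,g(u,v)$ for some germ of a diffeomorphism $(f,g)\colon(\C^2,0)\to(\C^2,0)$, called a \emph{lift} of $\psi$.
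\end{definition}

Lifts can be composed and inverted, so liftable germs form a group. If $\phi$ and $\tilde\phi$ are normal charts for the same point, then the change of normal coordinates is a lift of $\tilde\phi\circ\phi^{-1}$. Conversely, normal coordinates over $\phi$ followed by a lift of $\psi$ are normal coordinates over $\psi\circ\phi$. Thus the normal charts for a given point are exactly the germs $\psi\circ\phi$ with $\psi$ liftable.

\begin{theorem}\label{thm:liftable}
For $\psi\in G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\psi$ is liftable;
\item[(b)] the Taylor series of $\psi$ is divisible by $z$ or by $\bar z$;
\item[(c)] $\psi\in H$, that is, $\psi=zh$ or $\psi=\bar zh$ for a smooth germ $h$.
\end{enumerate}
Moreover, every lift preserves the orientation of $\C^2$.
\end{theorem}

\begin{proof}
Complex conjugation has the orientation-preserving lift $(\bar u,\bar v)$. Replacing $\psi$ by $\bar\psi$ if necessary, we may therefore assume that $\psi$ preserves orientation. Then $\psi_z(0)\ne0$, so only divisibility by $z$ is in question.

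Suppose that $(f,g)$ is a lift, and put $\chi:=\psi^{-1}$, so that $\chi(fg)=uv$ and $\chi_z(0)\neq0$. Take $f,g$ as complex coordinates and apply the Wirtinger derivatives $\partial_f$ and $\partial_g$ to this identity:
\begin{equation}\label{chain}
\chi_z(fg)\,g=u\,\partial_fv+v\,\partial_fu,\qquad
\chi_z(fg)\,f=u\,\partial_gv+v\,\partial_gu.
\end{equation}
Hence $f$ and $g$ lie in the ideal generated by $u$ and $v$ in the ring of smooth complex-valued germs, and so does $\psi(uv)=fg$. The Taylor series of $\psi(uv)$ thus has no terms $\bar u^k\bar v^k$, which is (b). The linear parts of $f$ and $g$ contain neither $\bar u$ nor $\bar v$, so the lift preserves orientation.

If (b) holds, Borel's lemma gives a smooth $h_0$ such that $\psi-zh_0$ is flat at $0$. A flat function divided by $z$ is smooth, since all derivatives of the quotient tend to zero at the origin. This gives (c). Finally, if $\psi=zh$, then $h(0)\ne0$ and $(u,v\,h(uv))$ is a lift.
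\end{proof}

By the last assertion, it is enough to check Assumption \ref{ass:or} for one system of normal coordinates at each $P_i$.

\subsection{The classification theorem and its proof}

Choose a normal chart $\phi_i$ for each point $P_i$, and define the \emph{gluing maps} by $\phi_{i,j}:=\phi_i\circ\phi_j^{-1}\in G$. Let $G^\infty$ be the group of Taylor series of elements of $G$, and let $H^\infty\subset G^\infty$ consist of the series divisible by $z$ or $\bar z$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Two $n$-pinched focus-focus singularities are diffeomorphic exactly when there exist $\psi_1,\dots,\psi_n\in H$ such that
\begin{equation}\label{relation}
\tilde\phi_{i,j}=\psi_i\circ\phi_{i,j}\circ\psi_j^{-1}\quad\text{for all } i,j.
\end{equation}
\item The assignment $\F\mapsto(\phi_{1,2},\dots,\phi_{1,n})$ induces a bijection from the set of diffeomorphism classes onto the orbit space $G^{n-1}/H^n$ of action \eqref{action}.
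\item Passing to Taylor series gives a bijection $G^{n-1}/H^n\to(G^\infty)^{n-1}/(H^\infty)^n$.
\end{enumerate}
\end{theorem}

We need three lemmas, of which the second is the main one.

\begin{lemma}\label{lem:sphere}
Let $S,\tilde S$ be oriented smooth $2$-spheres with points $a\ne b$ and $\tilde a\ne\tilde b$. Any two germs of orientation-preserving diffeomorphisms $(S,a)\to(\tilde S,\tilde a)$ and $(S,b)\to(\tilde S,\tilde b)$ are germs of one diffeomorphism $S\to\tilde S$.
\end{lemma}

\begin{proof}
Identify both oriented spheres with $\C\cup\{\infty\}$ so that the marked points are $0$ and $\infty$. It suffices to extend each orientation-preserving $g\in G$ to a diffeomorphism equal to the identity near $\infty$, for we can then do the same with $0$ and $\infty$ interchanged, and compose.

The germs that extend in this way form a subgroup of $G$. Fix a function $\beta\colon\C\to[0,1]$ supported in the unit disc, equal to $1$ near $0$, and with $\|d\beta\|\le2$. If $\|d_0g-\id\|<1/4$, then for small $\varepsilon$ the differential of
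$$
z\mapsto z+\beta(z/\varepsilon)\,(g(z)-z)
$$
is everywhere within $1/4+2/4<1$ of the identity, so this map is a diffeomorphism extending $g$. Our subgroup therefore contains all germs tangent to the identity, and a neighborhood of the identity in $\mathrm{GL}_2^+(\R)$. As $\mathrm{GL}_2^+(\R)$ is connected, it contains all orientation-preserving germs.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\F$ and $\tilde\F$ be $n$-pinched singularities with the same base $(N,Q)$, and suppose that $P_i$ and $\tilde P_i$ have a common normal chart $\phi_i$ for each $i$. Then there is a germ of a diffeomorphism $\Psi\colon(M,L)\to(\tilde M,\tilde L)$ with $\tilde\F\circ\Psi=\F$ and $\Psi(P_i)=\tilde P_i$.
\end{lemma}

\begin{proof}
We first match the singular fibers. Orient $N$. Since conjugation is liftable, we may assume that all $\phi_i$ preserve orientation. Take normal coordinates $(u_i,v_i)$ over $\phi_i$, ordered so that the disc $\{u_i=0\}$ forms the beginning of $C_i$ and the disc $\{v_i=0\}$ forms the end of $C_{i-1}$. Adding two points to $C_i$, with charts $v_i$ and $u_{i+1}$, we get a smooth sphere $S_i$, oriented by the orientations of $M$ and $N$. Where $v_i\ne0$, the chart $(\phi_i\circ\F,v_i)=(u_iv_i,v_i)$ is holomorphic in $u_i,v_i$, hence positive by Assumption \ref{ass:or}. So $v_i$ is a positive chart on $S_i$, and likewise so is $u_{i+1}$.

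Do the same for $\tilde\F$. By Lemma \ref{lem:sphere} there are diffeomorphisms $S_i\to\tilde S_i$ given by $\tilde v_i=v_i$ and $\tilde u_{i+1}=u_{i+1}$ near the added points. Together they form a homeomorphism $\sigma\colon L\to\tilde L$ which is a diffeomorphism on each $C_i$, and is the identity in normal coordinates near each $P_i$.

We now extend $\sigma$. Give $M$ a Riemannian metric equal to $|du_i|^2+|dv_i|^2$ near each $P_i$. For $x\in M$, let $r(x)$ be the set of points of $L$ nearest to $x$, and put $\rho(x):=(\F(x),r(x))$. Define $\tilde r$ and $\tilde\rho$ on $\tilde M$ in the same way. The map $\Psi\colon x\mapsto\tilde x$ will be defined by the rule
\begin{equation}\label{rule}
\tilde\F(\tilde x)=\F(x),\qquad \tilde r(\tilde x)=\sigma(r(x)).
\end{equation}
We claim that near each $y\in L$ the map $\rho$ is injective, and \eqref{rule} is solved by a local diffeomorphism taking $y$ to $\sigma(y)$. Note that $r(x)$ lies within distance $2\,\mathrm{dist}(x,y)$ of $y$, so it can be computed locally.

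If $y$ is a regular point, then near $y$ the map $r$ is a smooth retraction onto $L$. Its differential is the identity on $T_yL=\ker d_y\F$, so $\rho$ is a local diffeomorphism to $N\times L$. The same holds for $\tilde\rho$ at $\sigma(y)$, and $\tilde\rho^{-1}\circ(\id\times\sigma)\circ\rho$ solves \eqref{rule}.

If $y=P_i$, then near $y$ the metric is Euclidean and $L=\{uv=0\}$. So $r(u,v)$ consists of $(u,0)$ when $|u|>|v|$, of $(0,v)$ when $|v|>|u|$, and of both when $|u|=|v|$. Thus $r$ gives a coordinate of largest modulus, while $\F$ gives the product $uv=\phi_i\circ\F$. These data determine $(u,v)$. The description is the same on $\tilde M$, so the map $(\tilde u_i,\tilde v_i)=(u_i,v_i)$ solves \eqref{rule}. The claim is proved.

By compactness, there is $\varepsilon>0$ such that $\rho$ is injective on the $\varepsilon$-ball about each point of $L$. Two points of the $\varepsilon$-neighborhood of $L$ with the same value of $\rho$ share a nearest point, and so lie in one such ball. Hence $\rho$ is injective near $L$, and likewise $\tilde\rho$ is injective near $\tilde L$. In these neighborhoods, each of $x$ and $\tilde x$ in \eqref{rule} determines the other. The local solutions therefore agree on overlaps and form an injective local diffeomorphism $\Psi$ extending $\sigma$, as required.
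\end{proof}

\begin{lemma}\label{lem:model}
Any germs $\phi_1,\dots,\phi_n\in G$ are normal charts of some $n$-pinched singularity with base $(\C,0)$.
\end{lemma}

\begin{proof}
Again we may assume that all $\phi_i$ preserve orientation. Take a disc $D$ about $0$ on which they are embeddings with $|\phi_i|<1/4$, and put
$$
B_i:=\{(z,u,v)\in D\times\C^2 : uv=\phi_i(z),\ |u|<2,\ |v|<2\}.
$$
The coordinates $(u,v)$ identify $B_i$ with an open subset of $\C^2$ and orient it. Its subsets $\{|u|>1/2\}$ and $\{|v|>1/2\}$ are disjoint, and the positive charts $(z,u)$ and $(z,v)$, respectively, map them onto $D\times\{1/2<|w|<2\}$. Glue $(z,u,v)\in B_i$ to $(z',u',v')\in B_{i+1}$ whenever
$$
z=z',\qquad vu'=1.
$$
This is an orientation-preserving diffeomorphism between two of these subsets, and its graph is closed in $B_i\times B_{i+1}$. So the result is an oriented Hausdorff manifold, on which $\F:=z$ is well defined. The fiber $z=0$ consists of $2n$ discs glued in pairs into a cycle of $n$ spheres. Its singular points are the origins of the $B_i$, where $(u,v)$ are positive normal coordinates over $\phi_i$.
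\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The singularities $\F$ and $\tilde\F$ are diffeomorphic if and only if there is a germ of a diffeomorphism $\psi\colon(N,Q)\to(\tilde N,\tilde Q)$ such that each $\tilde\phi_i\circ\psi$ is a normal chart for $P_i$. Necessity is clear, and sufficiency is Lemma \ref{lem:unique} applied to $\psi\circ\F$ and $\tilde\F$. By Theorem \ref{thm:liftable}, the condition reads $\tilde\phi_i\circ\psi=\psi_i\circ\phi_i$ with $\psi_i\in H$. Such a $\psi$ exists exactly when $\tilde\phi_i^{-1}\circ\psi_i\circ\phi_i$ is independent of $i$, which is \eqref{relation}. This proves the first statement.

Since $\phi_{i,j}=\phi_{1,i}^{-1}\circ\phi_{1,j}$, it is enough to impose \eqref{relation} for $i=1$. So the map in the second statement is well defined and injective. It is surjective by Lemma \ref{lem:model} with $\phi_1=\id$ and $\phi_i=\phi_{1,i}^{-1}$.

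For the third statement, note that $G\to G^\infty$ is a surjective homomorphism, and that $H$ is the preimage of $H^\infty$ by Theorem \ref{thm:liftable}. So the map of orbit spaces is well defined and surjective. Suppose that the Taylor series of two tuples are related by $\hat\psi_1,\dots,\hat\psi_n\in H^\infty$. Choose $\psi_1\in H$ with Taylor series $\hat\psi_1$, and set $\psi_i:=\tilde\phi_{1,i}^{-1}\circ\psi_1\circ\phi_{1,i}$. This germ has Taylor series $\hat\psi_i$, so it lies in $H$. Hence the two tuples lie in one $H^n$-orbit.
\end{proof}

\section{Generic singularities are finitely determined}

Call a singularity \emph{generic} if, for $i\ne j$, the differential $d_0\phi_{i,j}$ is neither $\C$-linear nor $\C$-antilinear. By Theorem \ref{thm:liftable}, this does not depend on the normal charts. The next result is an instance of finite determinacy in the sense of Mather \cite{Mather}, for the formal complex plane curve $\prod_i\phi_i\bar\phi_i=0$. We prove it directly by the usual induction on the degree.

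\begin{theorem}\label{thm:finite}
Let $\F$ and $\tilde\F$ be $n$-pinched singularities, where $n\ge2$ and $\F$ is generic. If $\phi_{1,i}$ and $\tilde\phi_{1,i}$ have the same $(2n-3)$-jet for each $i$, then $\F$ and $\tilde\F$ are diffeomorphic.
\end{theorem}

\begin{proof}
Identify the bases with $(\C,0)$ by means of $\phi_1$ and $\tilde\phi_1$. Then $\phi_i$ and $\tilde\phi_i$ have the same $(2n-3)$-jet. Denote their linear part by $\ell_i$. The real-valued polynomial $\Pi_i:=\prod_{j\ne i}\ell_j\bar\ell_j\in\C[z,\bar z]$ has degree $2n-2$. It is divisible by $\ell_j$ for $j\ne i$ but, by genericity, not by $\ell_i$.

Suppose that $\tilde\phi_i=\phi_i+p_i+\dots$ for all $i$, where $p_i$ is homogeneous of degree $d\ge2n-2$ and the dots stand for terms of higher degree. Forms of degree $d$ modulo $\ell_i$ make up a complex line, so $p_i\equiv q_i\Pi_i\pmod{\ell_i}$ for some form $q_i$ of degree $d-2n+2$. Put $X:=\sum_j\Pi_j\cdot(\ell_j^{-1}\circ q_j)$. As the $\Pi_j$ are real, $\ell_i\circ X\equiv q_i\Pi_i\pmod{\ell_i}$. Hence $p_i=\ell_i\circ X+e_i\ell_i$ for some forms $e_i$ of degree $d-1\geq1$, and
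$$
(1+e_i(z))\,\phi_i(z+X(z))=\tilde\phi_i(z)+\dots.
$$
Replace $\phi_i$ by the left-hand side and repeat in degree $d+1$, and so on. In the limit we obtain $\tilde\phi_i=E_i\cdot(\phi_i\circ\psi)$, with formal series $E_i$ and $\psi\in G^\infty$. The series $\psi_i:=\tilde\phi_i\circ\psi^{-1}\circ\phi_i^{-1}$ are then divisible by $z$ and satisfy \eqref{relation}. It remains to apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
For $n=2$, choose the charts so that $\phi_{1,2}=az+b\bar z+\dots$ preserves orientation. Rescaling them by complex constants brings the linear part to $z+\mu\bar z$, where $\mu=|b/a|$, and genericity means $\mu\ne0$. So double-pinched singularities with the same $\mu\ne0$ are diffeomorphic, as first proved in \cite{BI}.
\end{remark}

\end{document}
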